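\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MainThm}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\de}{\partial}
\newcommand{\m}{\mathfrak m}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{Homotopy Inner Products without Cyclic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over any field of characteristic $0$ there are $A_\infty$-algebras with a non-degenerate homotopy inner product which are not quasi-isomorphic to any cyclic $A_\infty$-algebra. Hence the two standard definitions of a Calabi--Yau algebra or category, by a bimodule isomorphism and by a class in cyclic homology, are not equivalent. The examples are Ext-algebras of simple objects in $3$-Calabi--Yau categories, and the deformation spaces of these objects are not critical loci. Cyclic symmetry can nevertheless be arranged to any prescribed finite order. In the positive direction, for every cyclic quadratic operad, a non-degenerate homotopy inner product yields a cyclic model after tensoring with the cohomology of a sphere.
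\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Ko} and \cite{GeK}, Poincar\'e duality for a homotopy algebra is expressed by an inner product for which all operations are cyclically symmetric. A more flexible notion was introduced by Tradler \cite{Tr} for the associative operad, and by Longoni and Tradler \cite{LT} for all cyclic quadratic Koszul operads. Their homotopy inner product is a map of homotopy modules from the algebra to its dual. The same two notions occur in the theory of Calabi--Yau categories. A non-degenerate homotopy inner product identifies the Serre functor with a shift, and is called there a weak or bimodule Calabi--Yau structure; for smooth algebras the corresponding definition is that of Ginzburg \cite{Gi2}. By a theorem of Kontsevich and Soibelman \cite{KS1}, a cyclic model exists precisely when there is a non-degenerate functional on cyclic homology, which is called a Calabi--Yau structure. The first condition is usually the easier one to verify. The second one is what is needed for potentials and for Donaldson--Thomas theory \cite{KS2}. This paper answers the question of whether, in characteristic $0$, the first implies the second.

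Cho \cite{Ch} determined when a \emph{given} homotopy inner product comes from a cyclic model, see also \cite{CL}. The question here allows the inner product to be changed, and the answer is known to be positive in many cases. These include unital $C_\infty$-algebras \cite{HL}, smooth and proper categories, by Kaledin's degeneration theorem \cite{Kal}, and Calabi--Yau algebras concentrated in degree $0$ \cite{TV}. If the latter are graded or complete, they come from a potential by theorems of Bocklandt \cite{Bo} and Van den Bergh \cite{VdB}. The counterexamples that we know of concern neighboring questions. Davison's algebras \cite{Da} have no global potential, but they do have Calabi--Yau structures. Jasso and Muro \cite{JM} separate the triangulated Calabi--Yau condition from the bimodule one. Closest to our result is the commutative example of Pandharipande and Thomas \cite{PT}, a $1$-form which is almost closed in the sense of Behrend \cite{Be} and whose zero scheme is not a critical locus. Our main theorem shows that the answer is negative in general, already for a single simple object in dimension $3$.

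\begin{MainThm}
Let $k$ be a field of characteristic $0$ and let $s\geq 0$. There is a finite dimensional, minimal, strictly unital $A_\infty$-algebra $A=A^0\oplus A^1\oplus A^2\oplus A^3$ over $k$, with $A^0=k$, which has the following properties.
\begin{enumerate}
\item $A$ has a non-degenerate homotopy inner product. Moreover, it has a non-degenerate Hochschild cocycle which is cyclic to order $s$.
\item The Maurer--Cartan ring of $A$ is not the Jacobian ring of any formal power series. In particular, $A$ has no cyclic model.
\end{enumerate}
\end{MainThm}

Section \ref{CY-section} draws two consequences. There is a Hom-finite $3$-Calabi--Yau triangulated category none of whose dg enhancements has a Calabi--Yau structure. There is also a smooth connective dg algebra which is $3$-Calabi--Yau in Ginzburg's sense, but which does not come from a potential, even after completion. Thus the results of \cite{TV} and \cite{VdB} on algebras in degree $0$ do not extend to connective dg algebras.

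The algebra $A$ is defined in section \ref{construction}. It is Koszul dual to a deformed Calabi--Yau completion in the sense of Keller \cite{Ke2}, which depends on a noncommutative $1$-form $\varphi$ and an ideal $I$. Such a completion has a Calabi--Yau structure if the deformation class lifts to negative cyclic homology \cite{Ye}. We show that for a homotopy inner product it is enough that $\varphi$ be closed modulo $I^4$. The main theorem is proved in section \ref{proof-section}. There we construct non-zero nilpotent functions $w$ whose differentials vanish to arbitrarily high order, take for $\varphi$ a lift of $w\,du/u$, and use the residue at $u=0$ to exclude a potential. In section \ref{operad-section} we turn to arbitrary cyclic quadratic operads, and show that the difference between the two notions disappears in the presence of a suitable grading.

\section{Calabi--Yau categories without potential}\label{CY-section}

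We begin with the application to Calabi--Yau categories and algebras. It uses the notation and results of sections \ref{construction} and \ref{proof-section}, which do not depend on it. Let $A$ be one of the algebras of theorem \ref{main}, and let $R$ be the free dg algebra from which it is obtained in definition \ref{def-R}.

Following \cite{KS1} and \cite{BD}, a Calabi--Yau structure on a proper dg category is a functional on its cyclic homology which induces perfect pairings on the Ext-spaces. A Calabi--Yau structure of dimension $3$ on a smooth dg algebra $R$ is a class in $HC^-_3(R)$ whose image in $HH_3(R)$ defines an isomorphism $\RHom_{R^e}(R,R^e)[3]\to R$ in the derived category of bimodules.

\begin{Prop}\label{prop-CY}
\begin{enumerate}
\item The triangulated category $\per(A)$ is Hom-finite with Serre functor $[3]$. It is generated by an object $E$ with $\Hom(E,E)=k$ and $\Ext^{<0}(E,E)=0$. No $k$-linear dg enhancement of it has a Calabi--Yau structure.
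\item The dg algebra $R$ is free on finitely many generators of homological degrees $0,1,2$, and $\RHom_{R^e}(R,R^e)[3]\simeq R$. However, $R$ has no Calabi--Yau structure, and the completion of $H_0(R)$ at its augmentation ideal is not the Jacobian algebra of a potential.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $E$ be the free module of rank one. The Serre functor is the tensor product with the bimodule $A^*$, and the homotopy inner product identifies $A^*$ with $A[3]$.

Given any enhancement, let $A'$ be a minimal strictly unital model of the endomorphisms of $E$ in it. Let $\Lambda(A')$ be the quotient of the completed tensor algebra on $(A'^1)^*$ by the closed ideal generated by the duals of the operations $\bigoplus_n(A'^1)^{\otimes n}\to A'^2$. Writing iterated extensions of $E$ as twisted complexes, as in \cite[section 7]{Ke1}, identifies the category of these extensions with that of finite dimensional nilpotent $\Lambda(A')$-modules. This category depends only on the triangulated category, and it determines the complete local algebra $\Lambda(A')$. The Maurer--Cartan ring of $A'$ is the abelianization of $\Lambda(A')$, so it is isomorphic to that of $A$. A Calabi--Yau structure on the enhancement would restrict to $A'$ and give it a cyclic model. This contradicts lemma \ref{lem-critical} and theorem \ref{main}.

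(2) Write $R=k\langle V\rangle$, and let $P$ be the standard finite semi-free bimodule resolution of $R$, the cone of $R\otimes V\otimes R\to R\otimes R$. Put $P^\vee=\Hom_{R^e}(P,R^e)$. The complex $X(R)$ of definition \ref{def-X} is $P\otimes_{R^e}R=\Hom_{R^e}(P^\vee,R)$. Thus the cycle $c=(Dt+\beta_0,\gamma_0)$ of proposition \ref{prop-cocycle} is a bimodule map $P^\vee[3]\to R$.

Give weight $1$ to the generators $y_j,\zeta_i,t$ and weight $0$ to the others. This defines increasing filtrations on $R$ and $P^\vee$, which are exhaustive and bounded below. The associated graded of $R$ is the Ginzburg dg algebra of the potential $W$. Since $\beta_0$ and $\gamma_0$ have weight $0$, the associated graded of $c$ is $Dt$. This is the standard Calabi--Yau isomorphism of a Ginzburg dg algebra, see \cite[Appendix]{Ke2} and \cite{Ye}. Therefore $c$ is a quasi-isomorphism.

By \cite[Theorem 3.1]{BD}, a Calabi--Yau structure on a smooth dg algebra induces one on its finite dimensional dg modules. A Calabi--Yau structure on $R$ would thus induce one on $\RHom_R(k,k)\simeq A$, which has none. Finally, the abelianization of the completion of $H_0(R)$ is the Maurer--Cartan ring of $A$, whereas the abelianization of a local Jacobian algebra is a Jacobian ring.
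\end{proof}

\section{The $A_\infty$-algebra of a one-form}\label{construction}

This section associates an $A_\infty$-algebra to a noncommutative $1$-form, and gives a condition on the form which produces a homotopy inner product. We refer to \cite{Ke1} and \cite{KS1} for $A_\infty$-algebras and to \cite{Lo} for cyclic homology.

Throughout, $k$ is a field of characteristic $0$, and all commutators are graded. The augmentation ideal of a free algebra, a polynomial ring or a power series ring is denoted by $\m$. We grade $A_\infty$-algebras cohomologically and free dg algebras homologically.

\begin{Def}\label{def-hip}
Let $A$ be a finite dimensional, minimal, strictly unital $A_\infty$-algebra with operations $\mu_n$. A \emph{homotopy inner product} on $A$ is a homogeneous map of $A_\infty$-bimodules $f:A\to A^*$ which is equal to its dual $f^*:A=A^{**}\to A^*$, see \cite{Tr} and \cite[section 5]{LT}. It is \emph{non-degenerate} if its lowest component is a perfect pairing on $A$.

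A \emph{cyclic model} of $A$ is a finite dimensional $A_\infty$-algebra, quasi-isomorphic to $A$, with a homogeneous, graded symmetric, perfect pairing for which all the forms $\langle\mu_n(a_1,\dots,a_n),a_0\rangle$ are cyclically invariant with the usual signs. It can always be taken to be minimal \cite{Kaj}.

Let $CH^*(A,A^*)$ be the normalized Hochschild cochain complex, with differential $\delta$ and Connes' operator $B$. The component without inputs of a homogeneous cocycle $c$ is a functional $\tr_c\in A^*$. We call $c$ \emph{non-degenerate} if the pairing $\tr_c(\mu_2(a,a'))$ is perfect. We call $c$ \emph{cyclic to order $s$} if there are cochains $c_0=c,c_1,\dots,c_s$ with
\[
\delta c_j+Bc_{j-1}=0\qquad\text{for } 1\leq j\leq s.
\]
An infinite sequence of this kind is a cyclic cocycle. By \cite[Theorem 10.2.2]{KS1}, $A$ has a cyclic model if and only if it has a cyclic cocycle for which $c_0$ is non-degenerate.
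\end{Def}

\begin{Lem}\label{lem-hip}
If $A$ has a non-degenerate Hochschild cocycle, then it has a non-degenerate homotopy inner product.
\end{Lem}
\begin{proof}
The complex of $A_\infty$-bimodule maps $A\to A^*$ and the complex $CH^*(A,A^*)$ both compute $\Ext_{A^e}(A,A^*)$. A quasi-isomorphism from the first to the second is given by inserting the unit into the module input, see \cite[section 2]{Ga}. Since $A$ is minimal, a cocycle $c$ therefore gives a bimodule map $f$ whose lowest component sends $1$ to $\tr_c$. This component is a map of bimodules over $(A,\mu_2)$. Hence it is the pairing $\tr_c(\mu_2(a,a'))$, and this pairing is graded symmetric. The bimodule map $\frac12(f+f^*)$ is self-dual and has the same lowest component.
\end{proof}

Cyclic models will be excluded by means of the following invariant.

\begin{Def}
Let $x$ be the generic element of $A^1$, with coefficients in the ring of formal power series on $A^1$. The \emph{Maurer--Cartan ring} $\MC(A)$ is the quotient of this ring by the coordinates of $\sum_n\mu_n(x,\dots,x)$ in a basis of $A^2$. Here the signs of the $\mu_n$ are those of the bar construction. A \emph{Jacobian ring} is a $k$-algebra isomorphic to
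\[
k[[z_1,\dots,z_n]]/(\de F/\de z_1,\dots,\de F/\de z_n)
\]
for some $n$ and some power series $F$.
\end{Def}

\begin{Lem}\label{lem-critical}
Suppose that $A$ is concentrated in degrees $0,\dots,3$, with $A^0$ and $A^3$ non-zero. If $A$ has a cyclic model, then $\MC(A)$ is a Jacobian ring.
\end{Lem}
\begin{proof}
A quasi-isomorphism $(\rho_n)$ of minimal $A_\infty$-algebras has invertible linear part. The change of coordinates $x\mapsto\sum_n\rho_n(x,\dots,x)$ multiplies the vector $\sum_n\mu_n(x,\dots,x)$ by an invertible matrix of power series, and so identifies the Maurer--Cartan rings. We may therefore assume that $A$ itself is cyclic. For degree reasons the pairing identifies $A^2$ with the dual of $A^1$. By cyclic invariance, the partial derivatives of $\sum_n\frac1{n+1}\langle\mu_n(x,\dots,x),x\rangle$ are the coordinates of $\sum_n\mu_n(x,\dots,x)$.
\end{proof}

As in \cite{LT}, it is convenient to describe all structures in terms of derivations of free algebras.

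\begin{Def}\label{def-X}
Let $R=k\langle V\rangle$ be the free algebra on a finite dimensional graded vector space $V$, with a differential $d$ of degree $-1$. The space $\Omega(R)$ of \emph{one-forms} is spanned by symbols $a\,Da'$, bilinear in $a,a'\in R$, subject to
\[
a\,D(a'a'')=aa'\,Da''+(-1)^{|a''|(|a|+|a'|)}a''a\,Da'.
\]
Every one-form can be written uniquely as $\sum_z a_z\,Dz$, where $z$ runs through a basis of $V$. We call the $a_z\in R$ its coefficients. The coefficients of $Da:=1\,Da$ are the cyclic derivatives $\de_za$. We set
\[
d(a\,Da')=da\,Da'+(-1)^{|a|}a\,D(da'),\qquad b(a\,Da')=[a,a'].
\]
Then $D:R\to\Omega(R)$ and $b:\Omega(R)\to R$ are chain maps of degree $0$ with $bD=0$ and $Db=0$, and the image of $b$ is $[R,R]$. Following \cite{CQ}, let $X(R)=\Omega(R)[1]\oplus R$, with the operators
\[
\delta(\beta,\gamma)=(d\beta,\;b\beta-d\gamma),\qquad B(\beta,\gamma)=(D\gamma,0).
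\]

Suppose that $d(V)\subset\m^2$. The components $V\to V^{\otimes n}$ of $d$ are then dual to the operations of a minimal $A_\infty$-algebra $\bar A$, in which $\bar A^{j+1}$ is the dual of $V_j$. Let $A=k\oplus\bar A$ be obtained by adjoining a strict unit. The normalized Hochschild chains of $A$ split according to whether the first tensor factor lies in $\bar A$ or in $k$. Dually, $(CH^*(A,A^*),\delta,B)$ is the completion of $(X(R),\delta,B)$ with respect to word length, compare \cite[section 7]{KS1}. For $c=(\beta,\gamma)$, the functional $\tr_c$ is given on $\bar A$ by the constant terms of the coefficients of $\beta$, and on $k$ by the constant term of $\gamma$.
\end{Def}

Now let $T=k\langle z_1,\dots,z_n\rangle$ with all $z_i$ of degree $0$, and let $I\subset T$ be the ideal generated by a finite list of elements $f_j\in\m^2$. Let $K$ be the dg algebra obtained from $T$ by freely adjoining generators $\xi_j$ of degree $1$ with $d\xi_j=f_j$. Let $J\subset K$ be the dg ideal generated by the $f_j$ and the $\xi_j$. We write $\Omega_M\subset\Omega(K)$ for the subcomplex of one-forms with coefficients in $J^M$. The defining relation of $\Omega(K)$ gives
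\begin{equation}\label{eq-filtration}
D(J^{M+1})\subset\Omega_M,\qquad b(\Omega_M)\subset J^M.
\end{equation}
We have no control over the homology of $K$. The next lemma shows that the powers of $J$ are highly connected in spite of this.

\begin{Lem}\label{lem-connective}
For all $i<M$, we have $H_i(J^M)=0$ and $H_i(\Omega_M)=0$.
\end{Lem}
\begin{proof}
Every right ideal of a free algebra is a free module \cite{Co}. Choose a basis $\{g_\alpha\}$ of $I$ as a right $T$-module, and elements $h_\lambda\in T$ which project to a $k$-basis of $T/I$. The algebra $K=T\oplus\bigoplus_jT\xi_jK$ is a free left $T$-module, and $J=I\oplus\bigoplus_jT\xi_jK$. It follows that $J$ is a free right $K$-module on the elements $g_\alpha$ and $h_\lambda\xi_j$. Hence
\[
J^{M+1}=\bigoplus_\alpha g_\alpha J^M\;\oplus\;\bigoplus_{\lambda,j}h_\lambda\xi_jJ^M.
\]
The first summand is the subcomplex $IJ^M$. It is a sum of copies of $J^M$, and the quotient by it is a sum of copies of $J^M$ shifted up by one degree.

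We use induction on $M$, the case $J^0=K$ being clear. If $J^M$ has no homology below degree $M$, the long exact sequence shows that the same holds for $J^{M+1}$. It also shows that $H_M(J^{M+1})$ is spanned by classes $g_\alpha a$, where $a\in J^M$ is a cycle. Choose $\tilde g_\alpha\in K_1\subset J$ with $d\tilde g_\alpha=g_\alpha$. Then $g_\alpha a=d(\tilde g_\alpha a)$ with $\tilde g_\alpha a\in J^{M+1}$, so that $H_M(J^{M+1})=0$.

The second statement follows from the first, because $\Omega_M$ has the subcomplex $\bigoplus_iJ^MDz_i$ with quotient $\bigoplus_jJ^MD\xi_j$.
\end{proof}

\begin{Def}\label{def-R}
Let $N\geq4$, and let $\varphi=\sum_i\varphi_i\,Dz_i\in\Omega(T)$ satisfy
\[
\varphi_i\in\m^2\qquad\text{and}\qquad b\varphi=\sum_i[\varphi_i,z_i]\in I^N.
\]
By lemma \ref{lem-connective} we can choose $p\in J^N$ of degree $1$ with $dp=b\varphi$. Let $R$ be obtained from $K$ by freely adjoining generators $y_j$ of degree $0$, generators $\zeta_i$ of degree $1$, and one generator $t$ of degree $2$. Put $W=\sum_jy_jf_j$, and define
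\begin{equation}\label{eq-differential}
dy_j=0,\qquad d\zeta_i=\varphi_i+\de_{z_i}W,\qquad
dt=\sum_i[\zeta_i,z_i]+\sum_j[\xi_j,y_j]-p.
\end{equation}
Since $\de_{y_j}W=f_j$, we have $d^2t=b\varphi+bDW-dp=0$. The differentials of all generators lie in $\m^2$. We denote by $A$ the unital $A_\infty$-algebra associated to $R$ in definition \ref{def-X}.
\end{Def}

The algebra $A$ is concentrated in degrees $0,\dots,3$, and $A^0$ and $A^3$ are one-dimensional. Writing $(\cdot)^{\ab}$ for the passage to commuting variables, we read off from the differential that
\begin{equation}\label{eq-MC}
\MC(A)=k[[z,y]]\big/\big(f_j^{\ab},\ \varphi_i^{\ab}+\de W^{\ab}/\de z_i\big).
\end{equation}

\begin{Prop}\label{prop-cocycle}
If $N\geq3s+4$, then $A$ has a non-degenerate Hochschild cocycle which is cyclic to order $s$.
\end{Prop}
\begin{proof}
Put $\gamma_{-1}=p$. For $0\leq j\leq s$, we construct $\beta_j\in\Omega_{N-j-1}$ of degree $2j+2$ and $\gamma_j\in J^{N-j-1}$ of degree $2j+3$ such that
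\begin{equation}\label{eq-zigzag}
d\beta_j=D\gamma_{j-1},\qquad d\gamma_j=b\beta_j.
\end{equation}
Suppose that $\gamma_{j-1}\in J^{N-j}$ is given. By \eqref{eq-filtration}, $D\gamma_{j-1}$ lies in $\Omega_{N-j-1}$. It is a cycle, because $d\gamma_{j-1}$ is in the image of $b$. Its degree is $2j+1<N-j-1$, so lemma \ref{lem-connective} provides $\beta_j$. Next, $b\beta_j\in J^{N-j-1}$ is a cycle, because $db\beta_j=bD\gamma_{j-1}=0$. Its degree is $2j+2<N-j-1$, so the lemma also provides $\gamma_j$.

In $X(R)$, set
\[
c=c_0=(Dt+\beta_0,\gamma_0),\qquad c_j=(-1)^j(\beta_j,\gamma_j)\quad\text{for }1\leq j\leq s.
\]
Since $D$ vanishes on commutators, we have $dDt=-Dp$. Together with $bDt=0$ and \eqref{eq-zigzag}, this gives $\delta c_0=0$ and $\delta c_j+Bc_{j-1}=0$.

Neither $\gamma_0$ nor the coefficients of $\beta_0$ have constant terms, so $\tr_c$ is the coordinate $t$ on $A^3$. The pairing $\tr_c(\mu_2(a,a'))$ is thus perfect between $A^0$ and $A^3$. Between $A^1$ and $A^2$ it is given by the quadratic part of $dt$. As $p\in\m^4$, this part is $\sum_i[\zeta_i,z_i]+\sum_j[\xi_j,y_j]$, which is non-degenerate.
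\end{proof}

\section{Non-existence of cyclic models}\label{proof-section}

In this section we choose $I$ and $\varphi$ so that the ring \eqref{eq-MC} is not a Jacobian ring. The differential of $R$ is not needed for this, and here $d$ denotes the usual exterior derivative.

\begin{Thm}\label{main}
Let $k$ be a field of characteristic $0$ and let $s\geq 0$. There is a finite dimensional, minimal, strictly unital $A_\infty$-algebra $A=A^0\oplus A^1\oplus A^2\oplus A^3$ over $k$, with $A^0=k$, which has the following properties.
\begin{enumerate}
\item $A$ has a non-degenerate homotopy inner product. Moreover, it has a non-degenerate Hochschild cocycle which is cyclic to order $s$.
\item The Maurer--Cartan ring of $A$ is not the Jacobian ring of any formal power series. In particular, $A$ has no cyclic model.
\end{enumerate}
\end{Thm}

The proof requires three lemmas. By an \emph{Artin algebra} we mean a finite dimensional commutative local $k$-algebra $C$ with residue field $k$, and we write $\m_C$ for its maximal ideal. Let $(CH_*(C),\delta,B)$ be its normalized Hochschild chain complex. We call $\bar w\in C$ \emph{$r$-closed} if there are chains $w_j\in CH_{2j}(C)$ with
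\[
w_0=\bar w,\qquad \delta w_j+Bw_{j-1}=0\quad\text{for }1\leq j\leq r.
\]
Equivalently, $\bar w$ lies in the image of the periodicity map $S^r:HC_{2r}(C)\to HC_0(C)=C$. Sums of $r$-closed elements are $r$-closed, and so are their images under algebra maps.

An element is $1$-closed if and only if its K\"ahler differential vanishes. It is classical that polynomials which are not quasi-homogeneous give rise to such failures of the Poincar\'e lemma, compare \cite{Re}. We obtain all higher orders by substituting one such polynomial into itself.

\begin{Lem}\label{lem-closed}
For every $r\geq0$ there is an Artin algebra $C$ with a non-zero $r$-closed element $\bar w\in\m_C$ such that $\m_C\bar w=0$.
\end{Lem}
\begin{proof}
The last condition can always be achieved by passing to $C/\m_C\bar w$, where $\bar w$ remains non-zero by Nakayama's lemma. For $r=0$, take $\bar w=x$ in $k[x]/(x^2)$.

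For the inductive step we use
\[
\Theta=X^5+Y^5+X^2Y^2,\qquad L=k[X,Y]/(X^6,Y^6),\qquad Q=L/(\Theta_X,\Theta_Y),
\]
where $\Theta_X=5X^4+2XY^2$ and $\Theta_Y=5Y^4+2X^2Y$. Consider the functional on $L$ with value $-2$ on $X^5$ and on $Y^5$, value $5$ on $X^2Y^2$, and value $0$ on all other monomials. Among the monomial multiples of $\Theta_X$ and $\Theta_Y$, only $X\Theta_X$ and $Y\Theta_Y$ involve these three monomials, and the functional vanishes on both. Its value on $\Theta$ is $1$. Hence $\Theta\neq0$ in $Q$.

Let $(C,\bar w)$ be as in the lemma for $r$, so that $\bar w^2=0$. The sum $\sigma\in C^{\otimes5}$ of the five copies of $\bar w$ is $r$-closed. It satisfies $\sigma^5=5!\,\bar w^{\otimes5}\neq0$ and $\sigma^6=0$. Thus $X\mapsto\sigma$ embeds $k[X]/(X^6)$ into $C^{\otimes5}$. Since $k[X]/(X^6)$ is self-injective, this embedding splits as a map of modules. Its tensor square is an embedding $L\to C^{\otimes10}$ which splits as a map of $L$-modules. Therefore $Q$ embeds into the Artin algebra
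\[
C'=C^{\otimes10}\otimes_LQ.
\]
In $C'$, the elements $X$ and $Y$ are $r$-closed, and we have $\Theta_X=\Theta_Y=0$ and $\Theta\neq0$. It remains to show that $\Theta\in C'$ is $(r+1)$-closed.

Let $U$ be a variable of degree $-2$. Since $C'$ is commutative, the complex $CH_*(C')[[U]]$ has a $k[[U]]$-bilinear product for which $\delta+UB$ satisfies the Leibniz rule, and which is the shuffle product modulo $U$; see \cite{HJ} and \cite[sections 4.3 and 5.1]{Lo}. As $X$ and $Y$ are $r$-closed, they are the constant terms of elements $\tilde X$ and $\tilde Y$ of degree $0$ with
\[
(\delta+UB)\tilde X=U^{r+1}o_X,\qquad(\delta+UB)\tilde Y=U^{r+1}o_Y,
\]
where $o_X,o_Y\in CH_{2r+1}(C')$. Form $\tilde\Theta=\Theta(\tilde X,\tilde Y)$, with any bracketing of the monomials. Its constant term is $\Theta$. The shuffle product with a chain of degree $0$ is the usual $C'$-module structure on $CH_*(C')$, so the Leibniz rule gives
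\[
(\delta+UB)\tilde\Theta\equiv U^{r+1}(\Theta_X\,o_X+\Theta_Y\,o_Y)=0\pmod{U^{r+2}}.
\]
The coefficients of $1,U,\dots,U^{r+1}$ in $\tilde\Theta$ are the required chains.
\end{proof}

We next translate this into a statement about cyclic derivatives. The relation between cyclic homology and the powers of an ideal in a free algebra is the subject of \cite{CQ}; we give a direct argument for the part that we need.

\begin{Lem}\label{lem-lift}
For every $N\geq1$ there are an Artin algebra $C$, a surjection of augmented algebras $\pi:k\langle x_1,\dots,x_n\rangle\to C$ with kernel $I_0\subset\m^2$, and an element $w\in\m$, such that
\[
\pi(w)\neq0,\qquad\m_C\,\pi(w)=0,\qquad\de_{x_i}w\in I_0^N\quad\text{for all }i.
\]
\end{Lem}
\begin{proof}
Take $(C,\bar w)$ from lemma \ref{lem-closed} with $r=2N+1$. Let $\pi$ send the generators of $T_0=k\langle x_1,\dots,x_n\rangle$ to a minimal system of generators of $\m_C$. Put $G=T_0/I_0^{N+1}$ and $\mathfrak n=I_0/I_0^{N+1}$. By Goodwillie's theorem on nilpotent ideals, the map
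\begin{equation}\label{eq-Goodwillie}
S^{2N}:HC_{4N+1}(G,\mathfrak n)\to HC_1(G,\mathfrak n)
\end{equation}
is zero, see \cite{Go} and \cite[Theorem 4.1.15]{Lo}. We recall the reason, since it matters that the exponent does not depend on $C$. The powers of $\mathfrak n$ induce a decreasing filtration $\mathcal F^j$ of the cyclic complex of $G$, and $\mathcal F^1$ is the relative complex. For $j\geq1$, the quotient $\mathcal F^j/\mathcal F^{j+1}$ is a part of positive weight in the cyclic complex of the graded algebra $\mathrm{gr}\,G$, so $S$ vanishes on its homology. Hence the image of \eqref{eq-Goodwillie} comes from $\mathcal F^{2N+1}$, which is zero in degree $1$ because $\mathfrak n^{N+1}=0$.

Write $\bar w=S^{2N+1}\chi$ with $\chi\in HC_{4N+2}(C)$. The connecting map $HC_*(C)\to HC_{*-1}(G,\mathfrak n)$ commutes with $S$, and so it vanishes on $S^{2N}\chi$. Thus $S^{2N}\chi$ lifts to a class $\chi'\in HC_2(G)$. Let $w\in T_0$ represent $S\chi'\in HC_0(G)=G/[G,G]$. Then $\pi(w)=\bar w$, and in particular $w\in\m$.

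By Connes' exact sequence, the class $BS\chi'=[1\otimes w]$ is zero in $HH_1(G)$. The formula $a\otimes a'\mapsto a\,Da'$ gives a well defined map
\[
CH_1(G)\to\bigoplus_i(T_0/I_0^N)\,Dx_i,
\]
and this map vanishes on Hochschild boundaries. Therefore the coefficients of $Dw$ lie in $I_0^N$.
\end{proof}

The substitution $x_i=ue_i$ makes $w$ divisible by $u$, so that $w\,du/u$ becomes a polynomial form. The last lemma lifts it to a noncommutative one-form which is closed to high order. We write $g(ue)$ for $g(ue_1,\dots,ue_n)$. For a one-form $\psi=\sum_z\psi_z\,Dz$ we put $\psi^{\ab}=\sum_z\psi_z^{\ab}\,dz$. Note that $(Da)^{\ab}=d(a^{\ab})$.

\begin{Lem}\label{lem-form}
With the notation of lemma \ref{lem-lift}, let $T_1=k\langle u,e_1,\dots,e_n\rangle$. There are elements $g_1,\dots,g_l\in I_0$ and a one-form $\varphi\in\Omega(T_1)$, with coefficients in $\m^3$, such that
\[
\varphi^{\ab}=w^{\ab}(ue)\,\frac{du}{u}\qquad\text{and}\qquad b\varphi\in I_1^N,
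\]
where $I_1\subset T_1$ is the ideal generated by the $g_j(ue)$ and the $[u,e_i]$.
\end{Lem}
\begin{proof}
Choose $g_1,\dots,g_l\in I_0$ such that each $\de_{x_i}w$ lies in the $N$th power of the ideal which they generate. For a central variable $\tau$, put $x_i(\tau)=e_iu+\tau[u,e_i]$, and let
\[
q=\int_0^1\sum_i(\de_{x_i}w)(x(\tau))\,[u,e_i]\;d\tau\ \in T_1.
\]
Since $x_i(\tau)\equiv ue_i$ modulo $I_1$, the elements $g_j(x(\tau))$ lie in $I_1[\tau]$. Hence $q\in I_1^{N+1}\subset\m^4$. Modulo $[T_1,T_1]$, the integrand is the derivative of $w(x(\tau))$, so $q$ is congruent to $w(ue)-w(eu)$. This difference is a sum of commutators, because each monomial of $w(eu)$ is a cyclic rotation of the corresponding monomial of $w(ue)$. Thus $q=b\psi$ for a one-form $\psi$. As $b$ is homogeneous for the word length, we may take the coefficients of $\psi$ in $\m^3$.

To compute $d\psi^{\ab}$, we use a truncation of the Fedosov product of \cite{CQ}. The pairs $(a,\omega)$, consisting of a polynomial and a polynomial $2$-form in $u,e_1,\dots,e_n$, form an associative algebra under
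\[
(a,\omega)(a',\omega')=\big(aa',\ a\omega'+a'\omega+\tfrac12\,da\wedge da'\big).
\]
Let $\Phi$ be the algebra map from $T_1$ to this algebra which sends each generator $z$ to $(z,0)$. Then $\Phi([a,a'])=(0,da^{\ab}\wedge da'^{\ab})$. Applying $\Phi$ to $b\psi=q$, we obtain
\[
d\psi^{\ab}=\sum_i\frac{\de w^{\ab}}{\de x_i}(ue)\,du\wedge de_i=-d\Big(w^{\ab}(ue)\,\frac{du}u\Big).
\]
The polynomial form $\psi^{\ab}+w^{\ab}(ue)\,du/u$ is therefore closed. Its coefficients lie in $\m^3$, since the partial derivatives of $w^{\ab}$ lie in $\m^2$. So it equals $d(h^{\ab})$ for some $h\in\m^4\subset T_1$. The form $\varphi=Dh-\psi$ has the stated abelianization, and $b\varphi=-q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply lemmas \ref{lem-lift} and \ref{lem-form} with $N=3s+4$, and write $\bar w=\pi(w)$. Let $T=k\langle u,v,e_1,\dots,e_n\rangle$, and let $I$ be generated by
\[
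f_0=uv,\qquad f_j=g_j(ue)\quad(1\leq j\leq l),\qquad f_{l+i}=[u,e_i]\quad(1\leq i\leq n).
\]
The extra variable $v$ and the relation $f_0$ will serve to single out the coordinate $u$. We have $b\varphi\in I^N$, so definition \ref{def-R} gives an $A_\infty$-algebra $A$. Statement (1) follows from proposition \ref{prop-cocycle} and lemma \ref{lem-hip}.

For (2), let $\mathcal S$ be the power series ring in the variables $u,v,e_i,y_j$. By \eqref{eq-MC}, we have $\MC(A)=\mathcal S/\mathfrak a$, where $\mathfrak a$ is generated by the coefficients $r_z$ of the form
\[
\sum_zr_z\,dz=w^{\ab}(ue)\,\frac{du}u+d\Big(uvy_0+\sum_{j=1}^ly_j\,g_j^{\ab}(ue)\Big).
\]
Since $g_j\in\m^2$, we find that modulo $\m^3$
\begin{equation}\label{eq-quadratic}
r_u\equiv vy_0,\qquad r_v\equiv uy_0,\qquad r_{y_0}\equiv uv,\qquad r_z\equiv0\ \text{ for all other }z.
\end{equation}

Suppose that $\mathcal S/\mathfrak a$ is isomorphic to the Jacobian ring of a power series $F$. Splitting off a non-degenerate quadratic form does not change the Jacobian ring, so we may assume that $F$ has order at least $3$. Both defining ideals are then contained in the square of the maximal ideal, and the isomorphism lifts to an isomorphism of power series rings. We may thus assume that $F\in\m^3\subset\mathcal S$ and that its partial derivatives generate $\mathfrak a$.

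By \eqref{eq-quadratic}, the partial derivatives of the cubic part $F_3$ of $F$ span the same vector space as $vy_0$, $uy_0$ and $uv$. So every quadratic divisor of a monomial in $F_3$ is one of these three, and $F_3=\lambda\,uvy_0$ with $\lambda\neq0$. Write
\[
\frac{\de F}{\de u}=\sum_zM_z\,r_z,\qquad M_z\in\mathcal S.
\]
Comparing the coefficients of $vy_0$ shows that $M_u$ has constant term $\lambda$.

Now consider the substitution
\[
\ev:\mathcal S\to C((u)),\qquad u\mapsto u,\quad e_i\mapsto\pi(x_i)\,u^{-1},\quad v\mapsto0,\quad y_j\mapsto0.
\]
It is well defined because $\m_C$ is nilpotent. We have $\ev(r_u)=\bar w\,u^{-1}$. All other $r_z$ are sent to $0$, since $\pi(g_j)=0$. As $\m_C\bar w=0$, it follows that
\[
\ev(\mathfrak a)=\bar w\,u^{-1}k[[u]]\qquad\text{and}\qquad
\ev\Big(\frac{\de F}{\de u}\Big)=M_u(u,0,\dots,0)\,\bar w\,u^{-1}.
\]
In particular, $\m_C$ annihilates $\ev(\de F/\de e_i)$. The chain rule therefore gives
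\[
\frac{d}{du}\ev(F)=\ev\Big(\frac{\de F}{\de u}\Big)-\sum_i\frac{\pi(x_i)}{u^2}\,\ev\Big(\frac{\de F}{\de e_i}\Big)=M_u(u,0,\dots,0)\,\frac{\bar w}u.
\]
The right hand side has residue $\lambda\bar w\neq0$, while the derivative of a Laurent series has residue $0$. This contradiction shows that $\MC(A)$ is not a Jacobian ring. By lemma \ref{lem-critical}, $A$ has no cyclic model.
\end{proof}

\section{Algebras over a cyclic operad}\label{operad-section}

In this last section we give a condition under which a homotopy inner product does lead to a cyclic model. It applies to every cyclic quadratic operad $\mathcal O$. Afterwards we compare the operads $\mathcal Assoc$, $\mathcal Lie$ and $\mathcal Comm$.

\begin{Def}
Let $A$ be a finite dimensional minimal $\mathcal O_\infty$-algebra. It is given by a differential $d$ on the completed free $\mathcal O^!$-algebra on $V=(A[1])^*$. Let $\mathbf dV$ be a copy of $V$ of the opposite parity. Recall from \cite{Ko} and \cite{Gi1} the space of differential forms
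\[
\prod_{n\geq1}\big(\mathcal O^!(n)\otimes(V\oplus\mathbf dV)^{\otimes(n+1)}\big)_{S_{n+1}},
\]
which is graded by the number of factors in $\mathbf dV$. It carries the de Rham differential $\mathbf d$ and, for each derivation $\theta$, a contraction $\iota_\theta$ and a Lie derivative $L_\theta$. These satisfy the Cartan identities.

Consider the description of homotopy inner products in \cite[section 5]{LT}, with the module equal to $A$. The components of the module map, subject to the symmetry condition, are the components of a $2$-form $\omega$. Compatibility with the differentials is the equation $L_d\omega=0$. The lowest pairing is the constant term $\omega_0$ of $\omega$, that is, its component with $n=1$. In these terms, $A$ is \emph{cyclic} if it has a non-degenerate homotopy inner product with $\omega=\omega_0$.
\end{Def}

The following proposition combines the usual Euler field argument with Kontsevich's formal Darboux theorem \cite{Ko}.

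\begin{Prop}\label{prop-weights}
Let $A$ be a finite dimensional minimal $\mathcal O_\infty$-algebra with a non-degenerate homotopy inner product $\omega$.
\begin{enumerate}
\item Suppose that $A$ has an additional $\mathbb Z$-grading, preserved by all operations, for which $\omega_0$ is homogeneous of non-zero weight. Then $A$ is isomorphic to a cyclic $\mathcal O_\infty$-algebra.
\item Without any such assumption, $A\otimes H^*(S^m)$ is isomorphic to a cyclic $\mathcal O_\infty$-algebra for every $m\geq1$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Let $\varepsilon$ be the derivation which multiplies each generator by its weight. Then $[d,\varepsilon]=0$, and $L_\varepsilon\omega_0=\kappa\,\omega_0$ with $\kappa\neq0$. The $2$-form $\omega'=\kappa^{-1}\mathbf d\iota_\varepsilon\omega$ satisfies $L_d\omega'=0$ and $\mathbf d\omega'=0$. Its constant term is $\kappa^{-1}L_\varepsilon\omega_0=\omega_0$.

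The lowest non-constant term of $\omega'$ is closed, and hence exact. Since $\omega_0$ is non-degenerate, this term equals $\mathbf d\iota_\theta\omega_0=L_\theta\omega_0$ for a derivation $\theta$ of degree $0$ which raises the word length. The automorphism $\exp(-\theta)$ removes it and leaves the lower terms unchanged. Iterating this, we obtain an automorphism of the completed free algebra which takes $\omega'$ to $\omega_0$. It conjugates $d$ to a differential $d'$ with $L_{d'}\omega_0=0$.

(2) Extend the operations and the components of $\omega$ multilinearly over $H^*(S^m)$, and compose the latter with evaluation on the fundamental class. This gives a non-degenerate homotopy inner product on $A\otimes H^*(S^m)$. Part (1) applies with $A\otimes H^0(S^m)$ in weight $0$ and $A\otimes H^m(S^m)$ in weight $1$.
\end{proof}

\begin{Exa}
Let $A$ be as in theorem \ref{main}, and consider its commutator $L_\infty$-algebra. The map of cyclic operads $\mathcal Assoc\to\mathcal Comm=\mathcal Lie^!$ takes the $2$-form of $A$ to a non-degenerate homotopy $\mathcal Lie$-inner product. The Maurer--Cartan ring is unchanged, and the proof of lemma \ref{lem-critical} applies equally to $L_\infty$-algebras. So the two notions also differ for $\mathcal O=\mathcal Lie$, as the example of \cite{PT} suggests.

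For unital algebras over $\mathcal O=\mathcal Comm$, on the other hand, Poincar\'e duality on cohomology already gives a cyclic model, by the theorem of Hamilton and Lazarev \cite{HL}. This covers the cochains of Poincar\'e duality spaces considered in \cite{LT}.
\end{Exa}

\begin{Exa}
Let $\mathcal O=\mathcal Assoc$, and let $A$ be as in theorem \ref{main}. By proposition \ref{prop-weights}, each of the algebras $A\otimes H^*(S^m)$ has a cyclic model, although $A$ has none. If $s\geq1$, then Connes' operator annihilates the class of the non-degenerate cocycle $c$. By \cite{Me}, it then induces a BV-structure on $HH^*(A,A)$, as in \cite{Tr2}. Thus the existence of such a BV-structure does not imply the existence of a cyclic model either.

The algebra $H_0(R)$ in our construction is infinite dimensional, since it has $k[u]$ as a quotient. Our examples therefore do not decide Amiot's conjecture \cite{Am} on Hom-finite $2$-Calabi--Yau categories with a cluster-tilting object, a version of which was proved by Keller and Liu \cite{KL} in the presence of a Calabi--Yau structure. We do not know whether proposition \ref{prop-CY}(2) can hold with $H_0(R)$ finite dimensional.
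\end{Exa}

\end{document}
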